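\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{{\sf E}}
\newcommand{\kse}{{\sf ks}}
\newcommand{\md}{{\sf md}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\lims}{\varlimsup}
\newcommand{\limi}{\varliminf}
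\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator*{\aplims}{ap\,lim\,sup}

\begin{document}

\title{An elementary approach to Korevaar-Schoen's energy on rectifiable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gigli and Tyulenev on existence, lower semicontinuity and representation of the Korevaar-Schoen energy of metric-valued maps, the source being a strongly rectifiable doubling space with a Poincar\'e inequality. The proof rests on two observations:
\begin{itemize}
\item[-] if the distance of the source is differentiated together with the map, a single biLipschitz chart gives an exact formula for the energy density;
\item[-] this formula is convex in the gradients of countably many scalar functions, and these gradients are weakly continuous by Mazur's lemma and Lipschitz extension.
\end{itemize}
Existence and lower semicontinuity are thus obtained with no use of normed modules, of reflexivity of Sobolev spaces or of almost isometric charts. They hold for every $p\in(1,\infty)$ and under plain, rather than strong, rectifiability.
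\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The estimates of Eells and Sampson \cite{ES64} for harmonic maps involve only bounds on curvature and dimension, and much work has gone into extending them to singular spaces. Any such extension starts from a notion of energy. For a map $u$ from a metric measure space $(\X,\sfd,\mm)$ to a metric space $(\Y,\sfd_\Y)$, the one proposed by Korevaar and Schoen \cite{KS93} reads
\begin{equation}\label{eq:energy}
\E_p(u):=\limi_{r\downarrow0}\int\kse_{p,r}^p[u]\,\d\mm,\qquad
\kse_{p,r}[u](x):=\Big(\fint_{B_r(x)}\frac{\sfd_\Y^p(u(x),u(y))}{r^p}\,\d\mm(y)\Big)^{1/p}.
\end{equation}
One needs to know that the $\limi$ is a limit and that $\E_p$ is lower semicontinuous. On Riemannian manifolds \cite{KS93}, and on spaces with a strong measure contraction property \cite{KS03}, both facts come from an approximate monotonicity in $r$, the subpartition lemma. That argument does not cover general $\RCD(K,N)$ spaces.

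Gigli and Tyulenev \cite{GT} solved the problem for strongly rectifiable spaces that are uniformly locally doubling and support a Poincar\'e inequality, a class containing all $\RCD(K,N)$ spaces with $N<\infty$. The purpose of this paper is to give a simpler proof of their main result \cite[Theorems 3.13, 4.14 and 4.16]{GT}, in the following form. The terminology is recalled in Sections \ref{se:prel} and \ref{se:diff}.

\begin{theorem}\label{thm:main}
Let $(\X,\sfd,\mm)$ be a rectifiable, uniformly locally doubling space supporting a Poincar\'e inequality, $(\Y,\sfd_\Y,\bar y)$ a pointed complete metric space and $p\in(1,\infty)$. Then:
\begin{itemize}
\item[i)] For every $u\in L^p(\X,\Y_{\bar y})$ the $\limi$ in \eqref{eq:energy} is a limit. If it is finite, $\kse_{p,r}[u]$ converges $\mm$-a.e.\ and in $L^p(\X)$ to a function $\e_p[u]$ (Theorem \ref{thm:density}).
\item[ii)] $\E_p$ is lower semicontinuous on $L^p(\X,\Y_{\bar y})$. Along sequences of bounded energy, so is $\int_E\e_p^p[u]\,\d\mm$ for every Borel set $E$ (Theorem \ref{thm:lsc}).
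\item[iii)] If $\X$ is strongly rectifiable and $\E_p(u)<\infty$, then $\e_p[u]$ is the $p$-size $S_p(\md(u))$ of the approximate metric differential relative to any aligned family of atlases (Proposition \ref{prop:md}). For $p=2$ it is also the $2$-size $S_2(\d u)$ of the abstract differential (Theorem \ref{thm:du}).
\end{itemize}
\end{theorem}
In \cite{GT} strong rectifiability is assumed in all three statements, and (ii) is proved for $p=2$.

\bigskip

The proof in \cite{GT} goes from (iii) to (ii). A metric differential is first built as a limit along a sequence of aligned $(1+\eps_n)$-biLipschitz atlases. It is then identified with the abstract differential of \cite{GPS}, by means of the isomorphism of tangent modules of \cite{GP} and of a duality formula involving Sobolev calculus on the target. Lower semicontinuity finally follows from the reflexivity of $W^{1,2}(\X)$.

Our strategy is to stay in one biLipschitz chart $\varphi:U\to\R^d$. Let $u^k:=\sfd_\Y(u,q_k)$, with $(q_k)$ dense in the range of $u$, and let $\nabla u^k$ be the ordinary gradient read in the chart. Metric differentiability, applied to the identity map of $\X$, tells that small balls centered at $x$ look in the chart like dilations of a convex set $K_x\subset\R^d$. Applied to $u$, it then gives by a change of variables
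\begin{equation}\label{eq:formula}
\e_p^p[u](x)=\fint_{K_x}\sup_k|\nabla u^k(x)\cdot v|^p\,\d v.
\end{equation}
There is no error term, hence no need to improve the chart. Moreover the right hand side is convex in the gradients and $K_x$ does not depend on $u$. So (ii) reduces to the weak continuity of $f\mapsto\nabla f$ on scalar functions whose Haj\l asz gradients are bounded in $L^p$. The obstacle here is that the sets on which these functions are Lipschitz move along the sequence. Mazur's lemma removes it: suitable convex combinations of the Haj\l asz gradients converge a.e., so the same combinations of the functions are equi-Lipschitz on \emph{fixed} sets, where the claim is classical.

The proofs of (i) and (ii) are complete by the end of Section \ref{se:ks}. Besides basic measure theory and functional analysis, they use only the maximal inequality and the theorems of Lebesgue, Rademacher and McShane. Statement (iii) becomes a translation of \eqref{eq:formula} into other languages, carried out in Section \ref{se:diff} with the same two tools. In Section \ref{se:cat} we recover the Hilbert-Schmidt formula of \cite{GT} for maps from $\X$ to $\CAT(0)$ spaces, without appealing to the universal infinitesimal Hilbertianity of the latter. We do not revisit the applications to open sets and to the Dirichlet problem given in \cite[Sections 5 and 6]{GT}.

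\bigskip

Several ingredients are known, and we prove them so that the whole argument can be seen. The scheme for (i), domination by a Haj\l asz gradient \cite{Haj96} plus metric differentiability, is that of \cite{GT}. Proposition \ref{prop:haj} is standard, see \cite{KM98}, \cite[Chapter 10]{HKST} and \cite[Corollary 3.10]{GT}. Lemma \ref{le:kir} and the tangent norm of a rectifiable space are due to Kirchheim \cite{Kir94}, and we follow the proof of Ambrosio and Kirchheim \cite[Theorem 3.5]{AK00}; see \cite{CDJPS} for its formulation in charts. For Euclidean domains, a formula of the type \eqref{eq:formula} is due to Logaritsch and Spadaro \cite{LS12}. Related limits of nonlocal functionals on metric measure spaces are computed in \cite{Gor,HP} for scalar functions (with normed tangents allowed in \cite{HP}) and in \cite{Ole} for maps. Lemma \ref{le:weak} is a version, for charts, of the closability of the gradient studied in \cite{FHK99,Che99}. Lemma \ref{le:tangent} is known from \cite{Che99,GP,IPS}. What we contribute is the direct route through \eqref{eq:formula} and Lemma \ref{le:weak}.

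\section{Preliminaries}\label{se:prel}

\subsection{Doubling spaces and metric-valued maps}
Throughout, $p\in(1,\infty)$, $(\X,\sfd)$ is complete and separable, and $\mm\neq0$ is a Borel measure which is finite on bounded sets. We put $\lip f(x):=\lims_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, with value $0$ at isolated points, and $f_B:=\fint_Bf\,\d\mm$. We always assume that $\X$ is \emph{uniformly locally doubling} and supports a \emph{Poincar\'e inequality}: for every $R>0$ there are $C_R,\lambda_R>0$ such that
\begin{equation}\label{eq:pi}
\mm(2B)\leq C_R\,\mm(B),\qquad\fint_B|f-f_B|\,\d\mm\leq C_R\,r\fint_{\lambda_RB}\lip f\,\d\mm
\end{equation}
for all balls $B$ of radius $r<R$ and all Lipschitz $f$. By McShane extension, it is enough for $f$ to be Lipschitz on bounded sets. The letter $C$ denotes constants depending only on $p$ and on the constants in \eqref{eq:pi}.

Put $\lambda:=\lambda_3$, $A_rg(x):=g_{B_r(x)}$ and $Mg:=\sup_{0<r<3\lambda}A_r|g|$. By doubling, Lebesgue's differentiation theorem holds and $\|Mg\|_{L^p}\leq C\|g\|_{L^p}$, see \cite[Chapter 3]{HKST}. Also,
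\begin{equation}\label{eq:averages}
A_rg\to g\quad\text{in }L^1(\X)\text{ as }r\downarrow0,\qquad\forall g\in L^1(\X).
\end{equation}
Indeed, this is clear for Lipschitz $g$ with bounded support, and the operators $A_r$, $r\leq1$, are uniformly bounded on $L^1$ by Fubini's theorem and doubling.

The space $L^p(\X,\Y_{\bar y})$ consists of the Borel maps $u:\X\to\Y$ with separable range and $\sfd_\Y(u,\bar y)\in L^p(\X)$, up to a.e.\ equality. Its distance is $\|\sfd_\Y(u,u')\|_{L^p}$. Given a map $u$ with separable range, we pick any sequence $(q_k)\subset\Y$ whose closure contains the range and put $u^k:=\sfd_\Y(u,q_k)$. Then
\begin{equation}\label{eq:sup}
\sfd_\Y(u(x),u(y))=\sup_k|u^k(x)-u^k(y)|\qquad\forall x,y\in\X.
\end{equation}

\subsection{Finite energy and Haj\l asz gradients}
\begin{definition}\label{def:grad}
A non-negative $g\in L^p(\X)$ is a \emph{relaxed slope} of $f:\X\to\R$ if there are functions $f_j$, Lipschitz on bounded sets, and $g_j\geq\lip f_j$ such that $f_j\to f$ a.e.\ and $g_j\weakto g$ in $L^p(\X)$.

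A non-negative $G\in L^p(\X)$ is a \emph{Haj\l asz gradient} of $u:\X\to\Y$ if, for $x,y$ outside a null set,
\begin{equation}\label{eq:haj}
\sfd_\Y(u(x),u(y))\leq\sfd(x,y)\big(G(x)+G(y)\big)\qquad\text{whenever }\sfd(x,y)\leq1.
\end{equation}
We always take $G$ Borel and equal to $+\infty$ on this null set.
\end{definition}

\begin{lemma}\label{le:telescope}
If $g$ is a relaxed slope of $f$, then $CMg$ is a Haj\l asz gradient of $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:pi} for $f_j$ and Fatou's lemma, on every ball $B$ of radius $r<3$ we have
\[
\fint_B\fint_B|f(x)-f(y)|\,\d\mm(x)\,\d\mm(y)\leq Cr\fint_{\lambda B}g\,\d\mm.
\]
In particular $f$ is locally integrable. Let $x,y$ be Lebesgue points of $f$ with $s:=\sfd(x,y)\in(0,1]$. For $i\in\mathbb Z$ let $B_i$ be the ball of radius $2^{1-|i|}s$ centered at $x$ if $i\geq0$ and at $y$ if $i<0$. Consecutive balls are nested and have comparable measures, hence
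\[
|f(x)-f(y)|\leq\sum_i|f_{B_i}-f_{B_{i+1}}|\leq C\sum_i2^{-|i|}s\fint_{\lambda B_i}g\,\d\mm\leq Cs\big(Mg(x)+Mg(y)\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:haj}
For $u\in L^p(\X,\Y_{\bar y})$ the following are equivalent:
\begin{itemize}
\item[a)] $\E_p(u)<\infty$;
\item[b)] some $g\in L^p(\X)$ is a relaxed slope of $f\circ u$ for every $1$-Lipschitz $f:\Y\to\R$;
\item[c)] $u$ has a Haj\l asz gradient $G$.
\end{itemize}
In this case $G$ can be chosen with $\|G\|_{L^p}^p\leq C\E_p(u)$.
\end{proposition}
\begin{proof}
$(a)\Rightarrow(b)$. Let $h:=f\circ u$ and $r\leq1$, and put
\[
\theta(x,y):=\Big(1-\frac{2\sfd(x,y)}r\Big)^+,\qquad Z(x):=\int\theta(x,\cdot)\,\d\mm,\qquad h_r(x):=\frac1{Z(x)}\int\theta(x,\cdot)\,h\,\d\mm.
\]
By doubling $Z(x)\geq\mm(B_r(x))/C$. Thus $h_r$ is Lipschitz on bounded sets and $|h_r(x)-h(x)|\leq C\fint_{B_r(x)}|h-h(x)|\,\d\mm$, so that $h_r\to h$ a.e. In the identity
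\[
h_r(x')-h_r(x)=\frac1{Z(x')}\int\big(\theta(x',\cdot)-\theta(x,\cdot)\big)\big(h-h_r(x)\big)\,\d\mm
\]
the integrand vanishes outside $B_r(x)$ as soon as $\sfd(x,x')<r/2$. Therefore
\[
\lip h_r(x)\leq\frac Cr\fint_{B_r(x)}|h-h_r(x)|\,\d\mm\leq\frac Cr\fint_{B_r(x)}|h-h(x)|\,\d\mm\leq C\,\kse_{p,r}[u](x).
\]
Take for $g$ a weak limit of $C\kse_{p,r_j}[u]$, where $r_j\downarrow0$ realizes the $\limi$ in \eqref{eq:energy}. It does not depend on $f$, and $\|g\|_{L^p}^p\leq C\E_p(u)$.

$(b)\Rightarrow(c)$. By Lemma \ref{le:telescope} for each $u^k$ and by \eqref{eq:sup}, we can take $G:=CMg$. This also gives the last claim.

$(c)\Rightarrow(a)$. For $r\leq1$, \eqref{eq:haj} yields
\begin{equation}\label{eq:dom}
\kse_{p,r}^p[u]\leq2^p\big(G^p+A_r(G^p)\big),
\end{equation}
and the right hand side converges in $L^1(\X)$ by \eqref{eq:averages}.
\end{proof}

\subsection{Rectifiable spaces}
\begin{definition}\label{def:rect}
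Fix $d\geq1$. A \emph{chart} $(U,\varphi)$ consists of a Borel set $U\subset\X$ of diameter at most $1$ and a map $\varphi:U\to\R^d$, $L$-biLipschitz onto its image for some $L$, such that $\varphi_*(\mm|_U)$ and $\mathcal L^d|_{\varphi(U)}$ have the same null sets. An \emph{atlas} is a countable family of disjoint charts covering almost all of $\X$. The space is \emph{rectifiable} if it has an atlas.

An \emph{$\eps$-atlas} is one in which each chart has $L=1+\eps$ and satisfies, for some $c>0$ depending on the chart,
\begin{equation}\label{eq:pinch}
c\,\mathcal L^d|_{\varphi(U)}\leq\varphi_*(\mm|_U)\leq(1+\eps)c\,\mathcal L^d|_{\varphi(U)}.
\end{equation}
The space is \emph{strongly rectifiable} if it has an $\eps$-atlas for every $\eps>0$.
\end{definition}
The bound on the diameter is not required in \cite{GT}, but it is achieved by subdividing the charts. We left out $d=0$ because \eqref{eq:pi} allows atoms only if $\X$ is a point. From now on $\X$ is rectifiable, an atlas is fixed, and $(U,\varphi)$ denotes any of its charts, with constant $L$.

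A map on $\X$ is \emph{Lusin-Lipschitz} if almost all of $\X$ is covered by countably many Borel sets on which the map is Lipschitz. A map with a Haj\l asz gradient $G$ has this property, as it is $2t$-Lipschitz on $U\cap\{G\leq t\}$. Let $f:\X\to\R$ be Lusin-Lipschitz and let $A\subset U$ be a Borel set on which $f$ is Lipschitz. We extend $f\circ\varphi^{-1}$ from $\varphi(A)$ to a function $w$ on $\R^d$ with the same Lipschitz constant and, using Rademacher's theorem, put
\[
\nabla f:=(\nabla w)\circ\varphi\qquad\text{a.e.\ on }A.
\]
Two Lipschitz functions on $\R^d$ have the same gradient a.e.\ on the set where they agree. Hence $\nabla f$ is well defined a.e.\ on $\X$, is linear in $f$, and vanishes a.e.\ on $\{f=0\}$. Taking $A=U\cap\{G\leq t\}$ with $t\in\Q$ we get
\begin{equation}\label{eq:gradbound}
|\nabla f|\leq2LG\quad\text{a.e.\ on $U$, for every Haj\l asz gradient $G$ of $f$.}
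\end{equation}

Finally, if $x\in A\subset U$ and $\varphi(x)$ is a density point of $\varphi(A)$, then for every $v\in\R^d$
\begin{equation}\label{eq:dir}
\text{there are points $y_s\in A$ with }\varphi(y_s)=\varphi(x)+sv+o(s)\text{ as }s\downarrow0.
\end{equation}
Otherwise $\varphi(A)$ would miss the balls $B_{\delta s}(\varphi(x)+sv)$ for some $\delta>0$ and arbitrarily small $s$.

\section{The Korevaar-Schoen energy}\label{se:ks}

\subsection{Metric differentiability in a chart}
For a Lusin-Lipschitz map $u$ with separable range we put
\[
\nn_x[u](v):=\sup_k|\nabla u^k(x)\cdot v|,\qquad v\in\R^d.
\]
This is a Borel function of $(x,v)$.

\begin{lemma}\label{le:kir}
Let $u$ be Lipschitz on the Borel set $A\subset U$. Then for a.e.\ $x\in A$ the function $\nn_x[u]$ is a seminorm and
\begin{equation}\label{eq:kir}
\sfd_\Y(u(x),u(y))=\nn_x[u]\big(\varphi(y)-\varphi(x)\big)+o(\sfd(x,y))\qquad\text{as }y\to x,\ y\in A.
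\end{equation}
\end{lemma}
\begin{proof}
Extend the functions $u^k\circ\varphi^{-1}$ from $\varphi(A)$ to equi-Lipschitz functions $w_k$ on $\R^d$ and put
\[
N_z(v):=\sup_k|\nabla w_k(z)\cdot v|,\qquad Q_s(z,v):=\sup_k\frac{|w_k(z+sv)-w_k(z)|}s.
\]
Fix $v$. We apply the fundamental theorem of calculus and Lebesgue's theorem on almost every line parallel to $v$, and find that for a.e.\ $z$
\[
N_z(v)\leq\limi_{s\downarrow0}Q_s(z,v)\leq\lims_{s\downarrow0}Q_s(z,v)\leq\lim_{s\downarrow0}\frac1s\int_0^sN_{z+\tau v}(v)\,\d\tau=N_z(v).
\]
For a.e.\ $z$ this holds for all $v\in\Q^d$. The functions $Q_s(z,\cdot)$ and $N_z$ are equi-Lipschitz, so $Q_s(z,\cdot)\to N_z$ uniformly on the unit sphere. By \eqref{eq:sup}, for $z=\varphi(x)$ this gives \eqref{eq:kir}.
\end{proof}

We apply the lemma also to the identity map of $\X$. With $\|\cdot\|_x:=\nn_x[{\rm id}]$ we obtain, for a.e.\ $x\in U$,
\begin{equation}\label{eq:dist}
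\sfd(x,y)=\|\varphi(y)-\varphi(x)\|_x+o(\sfd(x,y))\qquad\text{as }y\to x,\ y\in U.
\end{equation}
Evaluating this along \eqref{eq:dir} shows that $L^{-1}|v|\leq\|v\|_x\leq L|v|$. Thus $\|\cdot\|_x$ is a norm, and its unit ball satisfies
\begin{equation}\label{eq:K}
B_{1/L}(0)\subset K_x:=\{v\in\R^d:\|v\|_x<1\}\subset B_L(0).
\end{equation}

\subsection{The energy density}
\begin{theorem}[Existence of the limit]\label{thm:density}
Let $u\in L^p(\X,\Y_{\bar y})$ with $\E_p(u)<\infty$. Then, as $r\downarrow0$, $\kse_{p,r}[u]$ converges a.e.\ and in $L^p(\X)$ to the function
\begin{equation}\label{eq:density}
\e_p[u](x):=\Big(\fint_{K_x}\nn_x[u](v)^p\,\d v\Big)^{1/p}.
\end{equation}
In particular $\e_p[u]$ depends neither on the atlas nor on $(q_k)$, and the $\limi$ in \eqref{eq:energy} is a limit for every $u\in L^p(\X,\Y_{\bar y})$.
\end{theorem}
\begin{proof}
Let $G$ be a Haj\l asz gradient of $u$, let $t\geq1$ be an integer and put $A:=U\cap\{G\leq t\}$. Write $\varphi_*(\mm|_A)=\rho\mathcal L^d$, with $\rho=0$ outside $\varphi(A)$. Almost every $x\in A$ has the following properties: \eqref{eq:kir}, \eqref{eq:dist} and \eqref{eq:K} hold, $z:=\varphi(x)$ is a Lebesgue point of $\rho$ with $\rho(z)>0$, and
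\begin{equation}\label{eq:tail}
\lim_{r\downarrow0}\fint_{B_r(x)}\chi_{\X\setminus A}\,(t+G)^p\,\d\mm=0.
\end{equation}
Fix such $x$ and put $F:=\chi_{K_x}\nn_x[u]^p$. For $v\in B_L(0)$ define
\[
F_r(v):=\chi_{B_r(x)}(y)\,\frac{\sfd^p_\Y(u(x),u(y))}{r^p}\qquad\text{if $z+rv=\varphi(y)$ with $y\in A$,}
\]
and $F_r(v):=F(v)$ if there is no such $y$. The functions $F_r$ are uniformly bounded. By \eqref{eq:kir} and \eqref{eq:dist} they converge to $F$ outside the null set $\partial K_x$. Since $\rho(z+r\,\cdot)\to\rho(z)$ in $L^1(B_L(0))$, we deduce
\[
\frac1{r^d}\int_{A\cap B_r(x)}\frac{\sfd^p_\Y(u(x),u(y))}{r^p}\,\d\mm(y)=\int_{B_L(0)}F_r(v)\rho(z+rv)\,\d v\quad\to\quad\rho(z)\int_{K_x}\nn_x[u](v)^p\,\d v.
\]
The same argument with integrand $1$ gives $r^{-d}\mm(A\cap B_r(x))\to\rho(z)\mathcal L^d(K_x)$. Dividing, we see that the average of $r^{-p}\sfd_\Y^p(u(x),u(\cdot))$ over $A\cap B_r(x)$ tends to $\e_p^p[u](x)$. On $B_r(x)\setminus A$ both this function and the constant $1$ are at most $(t+G)^p$. So by \eqref{eq:tail} the average over the whole of $B_r(x)$ has the same limit.

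This proves a.e.\ convergence. The majorants in \eqref{eq:dom} converge in $L^1(\X)$, so convergence in $L^p(\X)$ follows from the generalized dominated convergence theorem. The last claim is trivial when $\E_p(u)=\infty$.
\end{proof}

\subsection{Lower semicontinuity of the energy}
\begin{lemma}[Weak continuity of the gradient]\label{le:weak}
Let $f,f_j:\X\to\R$ have Haj\l asz gradients that are uniformly bounded in $L^p(\X)$. If $f_j\to f$ a.e.\ on a Borel set $E\subset U$, then $\nabla f_j\weakto\nabla f$ in $L^p(E;\R^d)$.
\end{lemma}
\begin{proof}
Subtracting $f$, we assume $f=0$. Let $G_j$ be the Haj\l asz gradients of the $f_j$'s. By \eqref{eq:gradbound} and weak compactness, it suffices to show that if $(\nabla f_j,G_j)\weakto(\xi,G)$ in $L^p(E;\R^{d+1})$ along a subsequence, then $\xi=0$.

By Mazur's lemma, suitable convex combinations of the tails of this subsequence converge to $(\xi,G)$ a.e.\ on $E$. Taking the same combinations of the $f_j$'s preserves both \eqref{eq:haj} and the convergence to $0$. We may therefore assume that
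\[
f_j\to0,\qquad\nabla f_j\to\xi,\qquad\sup_jG_j<\infty\qquad\text{a.e.\ on }E.
\]
Then the sets $A:=\{x\in E:f_j(x)\to0,\ \sup_jG_j(x)\leq t\}$, $t\in\N$, cover almost all of $E$. Fix a non-empty one, and extend each $f_j\circ\varphi^{-1}$ from $\varphi(A)$ to a $2Lt$-Lipschitz function $w_j$ on $\R^d$. By Arzel\`a-Ascoli, a subsequence converges locally uniformly to a Lipschitz function $w$ vanishing on $\varphi(A)$. The gradients $\nabla w_j$ are uniformly bounded and converge to $\nabla w$ as distributions, hence weakly$^*$ in $L^\infty$. They also converge to $\xi\circ\varphi^{-1}$ a.e.\ on $\varphi(A)$. Thus $\xi\circ\varphi^{-1}=\nabla w=0$ a.e.\ on $\varphi(A)$.
\end{proof}

\begin{theorem}[Lower semicontinuity]\label{thm:lsc}
Let $u_j\to u$ in $L^p(\X,\Y_{\bar y})$ with $\sup_j\E_p(u_j)<\infty$. Then $\E_p(u)<\infty$ and
\[
\int_E\e_p^p[u]\,\d\mm\leq\limi_{j\to\infty}\int_E\e_p^p[u_j]\,\d\mm\qquad\text{for every Borel set }E\subset\X.
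\]
In particular, $\E_p$ is lower semicontinuous on $L^p(\X,\Y_{\bar y})$.
\end{theorem}
\begin{proof}
By Fatou's lemma for the sum over the charts, we may assume $E\subset U$. Proposition \ref{prop:haj} gives Haj\l asz gradients $G_j$ of $u_j$ that are bounded in $L^p(\X)$. Pass to a subsequence that realizes the $\limi$ and along which $u_j\to u$ a.e.\ and $G_j\weakto G$. Suitable convex combinations of the tails of $(G_j)$ converge to $G$ a.e. The same combinations of the inequalities \eqref{eq:haj} show in the limit that $G$ is a Haj\l asz gradient of $u$. Hence $\E_p(u)<\infty$.

Use one sequence $(q_k)$ for $u$ and all the $u_j$'s. By Lemma \ref{le:weak}, $\nabla u_j^k\weakto\nabla u^k$ in $L^p(E;\R^d)$ for every $k$. By \eqref{eq:K}, the functional
\[
\Phi_n(\xi_1,\ldots,\xi_n):=\int_E\fint_{K_x}\max_{k\leq n}|\xi_k(x)\cdot v|^p\,\d v\,\d\mm(x)
\]
is the $p$-th power of a continuous seminorm on $L^p(E;\R^d)^n$, so it is weakly lower semicontinuous. Recalling \eqref{eq:density} we get
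\[
\Phi_n(\nabla u^1,\ldots,\nabla u^n)\leq\limi_{j\to\infty}\Phi_n(\nabla u_j^1,\ldots,\nabla u_j^n)\leq\limi_{j\to\infty}\int_E\e_p^p[u_j]\,\d\mm.
\]
As $n\to\infty$ the left hand side increases to $\int_E\e_p^p[u]\,\d\mm$.
\end{proof}

\begin{remark}
As a step towards this result, \cite[Theorem 4.16]{GT} states a semicontinuity inequality for $S_2(\d u)$ with reflexivity of $W^{1,2}(\X)$ in place of \eqref{eq:pi}. We do not need that step. We recover it, through Theorem \ref{thm:du}, only under \eqref{eq:pi}, which is the setting in which \cite{GT} relates $S_2(\d u)$ to the energy.
\end{remark}

\section{Energy density and differentials}\label{se:diff}

It remains to rewrite \eqref{eq:density} in the two forms given in \cite{GT}.

\subsection{The approximate metric differential}
We recall the notions in \cite[Definitions 2.18 and 3.3]{GT}. Let $\eps_n\downarrow0$. A sequence of $\eps_n$-atlases $\mathcal A^n$ is \emph{aligned} if the difference between a chart map of $\mathcal A^n$ and one of $\mathcal A^m$ is always $(\eps_n+\eps_m)$-Lipschitz on their common domain. Given $x$, let $(U^n,\varphi^n)$ be the chart of $\mathcal A^n$ containing it. For a.e.\ $x$ and all $n$, the points $x$ and $\varphi^n(x)$ are density points of $U^n$ and $\varphi^n(U^n)$. At such $x$, a seminorm $\sigma$ on $\R^d$ is an \emph{approximate metric differential} of $u$ if
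\[
\delta_n(\sigma):=\aplims_{U^n\ni y\to x}\frac{\big|\sfd_\Y(u(x),u(y))-\sigma(\varphi^n(y)-\varphi^n(x))\big|}{\sfd(x,y)}\quad\to\quad0\qquad\text{as }n\to\infty.
\]
Here the approximate upper limit is the infimum of the numbers that bound the quotient on some set of density one at $x$. The \emph{$p$-size} of $\sigma$ is $S_p(\sigma):=(\fint_{B_1(0)}\sigma(v)^p\,\d v)^{1/p}$.

\begin{proposition}\label{prop:md}
Let $(\mathcal A^n)$ be aligned and $\E_p(u)<\infty$. Then at a.e.\ $x$ the map $u$ has a unique approximate metric differential $\md_x(u)$, and $\e_p[u](x)=S_p(\md_x(u))$.
\end{proposition}
\begin{proof}
We may assume $\eps_n\leq1$. Write $\sigma_n$ and $K^n$ for $\nn_x[u]$ and $K_x$ computed in $\mathcal A^n$, and $\|\cdot\|_\infty$ for the supremum norm on $B_1(0)$. Let $G$ be a Haj\l asz gradient of $u$, $t\in\N$ and $A^n:=U^n\cap\{G\leq t\}$. For a.e.\ $x\in\{G\leq t\}$ and all $n,m$, the expansion \eqref{eq:kir} holds in $A^n$, we have $\|\sigma_n\|_\infty\leq4t$, and $x$, $\varphi^n(x)$ are density points of $A^n$, $\varphi^n(A^n\cap A^m)$ respectively.

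For $|v|\leq1$ take $y_s\in A^n\cap A^m$ as in \eqref{eq:dir} for the chart $\varphi^n$. By alignment,
\[
|\varphi^m(y_s)-\varphi^m(x)-sv|\leq2(\eps_n+\eps_m)s+o(s).
\]
Comparing \eqref{eq:kir} in the two charts we get $\|\sigma_n-\sigma_m\|_\infty\leq8t(\eps_n+\eps_m)$. So $(\sigma_n)$ converges to a seminorm $\md_x(u)$. This is the only approximate metric differential at $x$, because every seminorm $\sigma$ satisfies
\[
\tfrac12\|\sigma-\sigma_n\|_\infty\leq\delta_n(\sigma)\leq2\|\sigma-\sigma_n\|_\infty.
\]
The second inequality is immediate from \eqref{eq:kir}. For the first, use \eqref{eq:kir} along points \eqref{eq:dir} chosen in an arbitrary Borel set $A'\subset A^n$ of density one at $x$. This is possible since $\varphi^n(A')$ has density one at $\varphi^n(x)$: by \eqref{eq:pinch},
\[
c\,\mathcal L^d\big(B_r(\varphi^n(x))\cap\varphi^n(A^n\setminus A')\big)\leq\mm(B_{2r}(x)\setminus A')=o\big(\mm(A^n\cap B_{2r}(x))\big)=o(r^d).
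\]
Finally, $\e_p^p[u](x)=\fint_{K^n}\sigma_n(v)^p\,\d v$ for every $n$ by Theorem \ref{thm:density}. Let $n\to\infty$ and use \eqref{eq:K} with $L=1+\eps_n$.
\end{proof}

\subsection{The abstract differential}
Let $p=2$. We recall what is needed to state the result, referring to \cite{Gig18} for the language of normed modules.

The Sobolev class $S^2(\X)$ consists of the functions having a relaxed slope, and $W^{1,2}:=L^2\cap S^2$. The least relaxed slope is denoted by $|Df|$ and is local, i.e.\ $|Df|=|Dh|$ a.e.\ on $\{f=h\}$. For $f\in W^{1,2}$ there are Lipschitz functions $f_j$ with $f_j\to f$ and $\lip f_j\to|Df|$ in $L^2$. These facts, and the equivalence with the definition by test plans used in \cite{GT}, hold on any metric measure space: see \cite{AGS14,AGS13} and \cite[Section 2]{GPS}. The cotangent module is generated by the differentials $\d f$, $f\in S^2(\X)$, where $\d$ is linear and $|\d f|=|Df|$. Its dual is the tangent module $L^0(T\X)$.

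Condition (b) in Proposition \ref{prop:haj} is the definition of $u\in W^{1,2}(\X,\Y_{\bar y})$, and the least $g$ there is denoted by $|Du|$. Put $P:=\{|Du|>0\}$ and $\mu:=u_*(|Du|^2\mm)$, a finite measure on $\Y$. The differential $\d u$ is defined in \cite[Section 3]{GPS} as follows. To each $f\in W^{1,2}(\Y,\sfd_\Y,\mu)$ there corresponds some $h\in S^2(\X)$ with $h=f\circ u$ a.e.\ on $P$. For $V\in L^0(T\X)$, the functional $\d u(V)$ is zero outside $P$, and on $P$ it sends the pullback $[u^*\d_\mu f]$ to $\d h(V)$. These pullbacks form a vector space that generates the domain of $\d u(V)$, and their pointwise norm is $|D_\mu f|\circ u$. Hence $|\d u(V)|$ is the least function $\beta\geq0$ such that
\begin{equation}\label{eq:defdu}
|\d h(V)|\leq\beta\,\big(|D_\mu f|\circ u\big)\quad\text{a.e.\ on $P$, for all such pairs $(f,h)$.}
\end{equation}

\begin{lemma}\label{le:tangent}
Let $\|\cdot\|_x^*$ be the dual norm of $\|\cdot\|_x$. Then for every $f\in S^2(\X)$
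\begin{equation}\label{eq:Df}
|Df|(x)=\|\nabla f(x)\|_x^*\qquad\text{for a.e.\ }x.
\end{equation}
Consequently there is an $L^0(\mm)$-linear bijection $J:L^0(T\X)\to L^0(\X;\R^d)$ such that $\d f(V)=\nabla f\cdot JV$ and $|V|(x)=\|JV(x)\|_x$ a.e.
\end{lemma}
\begin{proof}
Suppose first that $f$ is any function which is Lipschitz on bounded sets. Its differentiability in the chart, \eqref{eq:dist} and \eqref{eq:dir} give $\lip(f|_U)=\|\nabla f\|^*$ a.e.\ on $U$. At a density point $x$ of $U$, doubling forces $\sfd(y,U)=o(\sfd(x,y))$ as $y\to x$, so that $\lip f(x)=\lip(f|_U)(x)$. Hence $\lip f=\|\nabla f\|^*$ a.e.

Now let $f\in S^2(\X)$ and take $f_j,g_j$ as in Definition \ref{def:grad} with $g=|Df|$. Each $g_j$ is a relaxed slope of $f_j$, so Lemmas \ref{le:telescope} and \ref{le:weak} give $\nabla f_j\weakto\nabla f$ in $L^2(U;\R^d)$. The condition $\|\nabla f_j\|^*\leq g_j$ is closed and convex in $(\nabla f_j,g_j)$, hence $\|\nabla f\|^*\leq|Df|$. Conversely, let $f$ be Lipschitz on a Borel set $A\subset U$ and let $\tilde f$ be a Lipschitz extension of $f|_A$ with bounded support. By locality, a.e.\ on $A$ we have
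\[
|Df|=|D\tilde f|\leq\lip\tilde f=\|\nabla\tilde f\|^*=\|\nabla f\|^*.
\]

Thus $\d f\mapsto\nabla f$ is well defined, linear and preserves pointwise norms. Its image generates $L^0(\X;\R^d)$, because Lipschitz extensions with bounded support of the components of $\varphi$ have the canonical basis as gradients on $U$. So it extends to an isometric isomorphism of the cotangent module onto $L^0(\X;\R^d)$, normed by $\|\cdot\|_x^*$. We obtain $J$ by duality.
\end{proof}

\begin{theorem}[Representation via the differential]\label{thm:du}
Let $u\in L^2(\X,\Y_{\bar y})$ with $\E_2(u)<\infty$. Then for every $V\in L^0(T\X)$
\begin{equation}\label{eq:du}
|\d u(V)|(x)=\nn_x[u](JV(x))\qquad\text{for a.e.\ }x.
\end{equation}
If $\X$ is strongly rectifiable, then $L^0(T\X)$ is a Hilbert module of dimension $d$, and for every orthonormal basis $V_1,\ldots,V_d$ of it we have
\begin{equation}\label{eq:size}
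\e_2[u]=S_2(\d u):=\Big(\fint_{B_1(0)}\Big|\d u\Big(\sum_iv_iV_i\Big)\Big|^2\,\d v\Big)^{1/2}\qquad\text{a.e.}
\end{equation}
\end{theorem}
\begin{proof}
Write $\nn:=\nn[u]$. From $|Du^k|\leq|Du|$ and \eqref{eq:Df} we get
\begin{equation}\label{eq:nbound}
\nn_x(v)\leq|Du|(x)\,\|v\|_x\qquad\forall v\in\R^d,\text{ for a.e.\ }x.
\end{equation}
So both sides of \eqref{eq:du} vanish outside $P$. For $k,t\in\N$, use \eqref{eq:defdu} with $f:=\min\{\sfd_\Y(\cdot,q_k),t\}$ and $h:=f\circ u$. As $|D_\mu f|\leq1$, we obtain $|\nabla u^k\cdot JV|\leq|\d u(V)|$ a.e.\ on $P\cap\{u^k\leq t\}$. This proves $\geq$ in \eqref{eq:du}.

For the other inequality, let first $f:\Y\to\R$ be Lipschitz. Computing the derivative of $f\circ u$ along \eqref{eq:dir} and using \eqref{eq:kir}, we find
\begin{equation}\label{eq:chain}
|\nabla(f\circ u)(x)\cdot v|\leq\lip f(u(x))\,\nn_x(v)\qquad\forall v\in\R^d,\text{ for a.e.\ }x.
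\end{equation}
Now let $(f,h)$ be as in \eqref{eq:defdu}. Choose Lipschitz functions $f_j$ with $f_j\to f$ $\mu$-a.e.\ and $\lip f_j\to|D_\mu f|$ in $L^2(\mu)$, and put $\ell_j:=(\lip f_j)\circ u$ and $\ell:=|D_\mu f|\circ u$. By the definition of $\mu$,
\[
f_j\circ u\to h\quad\text{a.e.\ on }P,\qquad\ell_j|Du|\to\ell|Du|\quad\text{in }L^2(\X).
\]
By \eqref{eq:Df}, \eqref{eq:nbound} and \eqref{eq:chain} we have $|D(f_j\circ u)|\leq\ell_j|Du|$. Thus Lemmas \ref{le:telescope} and \ref{le:weak} give $\nabla(f_j\circ u)\weakto\nabla h$ in $L^2(P\cap U;\R^d)$. For fixed $v$ we also have $\ell_j\nn(v)\to\ell\,\nn(v)$ in $L^2(P\cap U)$, by \eqref{eq:nbound}. So \eqref{eq:chain} for $f_j$ passes to the limit: a.e.\ on $P$ we have $|\nabla h\cdot v|\leq\ell\,\nn(v)$ for all $v\in\Q^d$, hence for all $v\in\R^d$. The choice $v=JV(x)$ shows that $\beta=\nn(JV)$ satisfies \eqref{eq:defdu}, and \eqref{eq:du} follows.

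Let $\X$ be strongly rectifiable. Lemma \ref{le:tangent} and \eqref{eq:K}, applied to an $\eps$-atlas, show that the pointwise parallelogram identity holds in $L^0(T\X)$ up to a factor $(1+\eps)^4$. Since $\eps$ is arbitrary, $L^0(T\X)$ is a Hilbert module, and it has dimension $d$ because $J$ is bijective. For a.e.\ $x$ the linear map $T_xv:=\sum_iv_iJV_i(x)$ satisfies $\|T_xv\|_x=|v|$, so it sends $B_1(0)$ onto $K_x$. Changing variables by $T_x$ in \eqref{eq:density} and using \eqref{eq:du} gives \eqref{eq:size}.
\end{proof}
This completes the proof of Theorem \ref{thm:main}.

\section{The case of a \texorpdfstring{$\CAT(0)$}{CAT(0)} target}\label{se:cat}

Any four points of a $\CAT(0)$ space satisfy
\begin{equation}\label{eq:quad}
\sfd_\Y^2(a_1,a_3)+\sfd_\Y^2(a_2,a_4)\leq\sfd_\Y^2(a_1,a_2)+\sfd_\Y^2(a_2,a_3)+\sfd_\Y^2(a_3,a_4)+\sfd_\Y^2(a_4,a_1).
\end{equation}
Indeed, if $m$ is the midpoint of $a_1$ and $a_3$, then $\sfd_\Y^2(a_2,a_4)\leq2\sfd_\Y^2(a_2,m)+2\sfd_\Y^2(a_4,m)$, and one bounds both terms by the $\CAT(0)$ inequality. As in \cite[Section 2.3]{KS93}, we apply \eqref{eq:quad} to the images of small parallelograms.

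\begin{proposition}
Let $\X$ be strongly rectifiable, $\Y$ a $\CAT(0)$ space and $u\in L^2(\X,\Y_{\bar y})$ with $\E_2(u)<\infty$. Then for every orthonormal basis $V_1,\ldots,V_d$ of $L^0(T\X)$
\[
(d+2)\,\e_2^2[u]=\sum_{i=1}^d|\d u(V_i)|^2=:|\d u|_{\sf HS}^2\qquad\text{a.e.}
\]
\end{proposition}
\begin{proof}
We use the notation in the proof of Lemma \ref{le:kir}. Fix $v,v'\in\Q^d$. If $z$, $z+sv$, $z+s(v+v')$ and $z+sv'$ all lie in $\varphi(A)$, then \eqref{eq:quad} gives
\[
Q_s^2(z,v+v')+Q_s^2(z+sv',v-v')\leq Q_s^2(z,v)+Q_s^2(z+sv,v')+Q_s^2(z+sv',v)+Q_s^2(z,v').
\]
For every vector $\zeta$ we have $Q_s^2(\cdot,\zeta)\to N_\cdot^2(\zeta)$ in $L^1_{loc}(\R^d)$, by bounded convergence. Translations are continuous in $L^1_{loc}$. Hence the translated terms have the same limits, and the set of $z\in\varphi(A)$ that we excluded has measure tending to $0$. It follows that
\[
N_z^2(v+v')+N_z^2(v-v')\leq2N_z^2(v)+2N_z^2(v')\qquad\text{for a.e.\ }z\in\varphi(A).
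\]
Replacing $(v,v')$ by $(v+v',v-v')$ gives the opposite inequality. So $\nn_x[u]^2$ is a quadratic form for a.e.\ $x$. The conclusion follows from Theorem \ref{thm:du} and the identity $\fint_{B_1(0)}v_iv_j\,\d v=\delta_{ij}/(d+2)$.
\end{proof}

\end{document}
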